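\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{coro}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{{\sf M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Matroid-based packing of rooted hyperforests\\ with root capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoppenot, Martin and Szigeti characterized the hypergraphs that contain $k$ disjoint rooted hyperforests covering each vertex exactly $h$ times, with bounds on the size of each root set and on the total number of roots. We extend their theorem in two directions at once: the hyperforests covering a vertex must form a basis of an arbitrary matroid, and each vertex has a capacity limiting how often it is a root. Lower bounds on the numbers of roots are subject to a hypothesis, which is a necessary condition when there are no capacities. The proof rests on a new orientation theorem, which also gives a common generalization of their directed and undirected results. We then show that the problem is NP-complete without the hypothesis, and that so is packing mixed branchings with prescribed numbers of roots. For spanning forests, we determine the complexity of every combination of the six usual root constraints.
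\end{abstract}

\section{Introduction}

The theorems of Nash-Williams \cite{NW} and Tutte \cite{Tu} on disjoint spanning trees, and of Edmonds \cite{Ed} on disjoint arborescences, have been refined by two kinds of constraints on the roots. The first kind bounds the number of roots placed at each vertex. It goes back to Frank \cite{F78} and is now understood in great generality \cite{HS1,HS2,Sz}. The second kind bounds the number of roots of each member of the packing. It was treated for digraphs by B\'erczi and Frank \cite{BF1}, and for regular packings in hypergraphs by Hoppenot, Martin and Szigeti \cite{HMS}. In digraphs the two kinds can be imposed together \cite{BF1,GY}. To our knowledge, no such result was available for undirected graphs.

This paper determines how far they can be combined there. Our main result, Theorem \ref{main}, adds root capacities at the vertices to the main theorem of \cite{HMS}. It also replaces regular packings by matroid-based packings in the sense of Katoh and Tanigawa \cite{KT}, and it implies the augmentation version of that theorem, due to Hoppenot and Szigeti \cite{HS1}. A simple special case tells when a graph has $k$ edge-disjoint spanning trees, each with its own bound on the degree of a given vertex.

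We follow Frank's method \cite{F78} of orienting first and packing afterwards. The difficulty is that one orientation has to minimize $h+1$ different deficiencies at the same time. We prove that such an orientation exists, even under lower bounds on the in-degrees. Since these bounds can fix the in-degrees completely, the directed and undirected theorems of \cite{HMS} become two cases of one statement.

Our main theorem has three restrictions. It has no lower bounds at the vertices, it makes a hypothesis on the remaining lower bounds, and it does not cover mixed graphs. We show that removing any one of them gives an NP-complete problem. For mixed graphs this explains the remark in \cite{HMS} that the natural characterization fails.

Section \ref{secdef} fixes the terminology and Section \ref{secpre} collects the tools. Earlier theorems are recalled in Section \ref{secold}. Ours are stated in Section \ref{secnew} and proved in Section \ref{secproofs}.

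\section{Definitions}\label{secdef}

\subsection{General definitions}

We write $\Z_k=\{1,\dots,k\}$, $\overline I=\Z_k-I$ for $I\subseteq\Z_k$, and $m(X)=\sum_{x\in X}m(x)$ for a function $m$. The set $V$ is finite and non-empty. A \emph{subpartition} of $V$ is a possibly empty set $\cP$ of disjoint non-empty subsets of $V$; its union is $\cup\cP$. A set function $p$ is \emph{supermodular} if $p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for all $X,Y$, and \emph{submodular} if $-p$ is supermodular.

Let $R$ be a finite set, and let an integer $P(X,I)$ be given for all $\emptyset\ne X\subseteq V$ and $I\subseteq R$. We call $P$ \emph{admissible} if it is non-increasing in $I$ and
\begin{equation}\label{adm}
P(X,I)+P(X',I')\le P(X\cap X',I\cap I')+P(X\cup X',I\cup I')
\end{equation}
whenever $X\cap X'\neq\emptyset$. We put
\[
\hat P(I)=\max\Big\{\sum_{X\in\cP}P(X,I):\ \cP\text{ a subpartition of }V\Big\}\ge 0.
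\]
For $\mu:V\times R\to\Z_{\ge0}$, the sum of $\mu$ over $X\times I$ is denoted by $\mu(X,I)$.

\subsection{Hypergraphs and dypergraphs}

In a hypergraph $\cG=(V,\cE)$, hyperedges have at least two vertices and may be repeated. Let $i_\cE(X)$ be the number of hyperedges contained in $X$; this function is supermodular. For a partition $\cP$ of $V$, let $e_\cE(\cP)$ be the number of hyperedges contained in no member of $\cP$.

\emph{Orienting} a hyperedge makes it a \emph{hyperarc}: one vertex becomes the head and the others become tails. A \emph{dypergraph} $\cD=(V,\cA)$ is an orientation of a hypergraph. A hyperarc \emph{enters} $X$ if its head is in $X$ and some tail is not. The number $d^-(X)$ of such hyperarcs is submodular in $X$, and in any orientation of $\cG$ we have
\begin{equation}\label{indeg}
d^-(X)=\sum_{v\in X}d^-(v)-i_\cE(X).
\end{equation}
For a subpartition $\cP$, let $e_\cA(\cP)=\sum_{X\in\cP}d^-(X)$.

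An \emph{$S$-branching} is a union of vertex-disjoint arborescences whose set of roots is $S$. We allow $S=\emptyset$. \emph{Trimming} a hyperarc keeps its head and one of its tails. A set of hyperarcs, together with a root set $S$, is an \emph{$S$-hyperbranching} if it can be trimmed to the arc set of an $S$-branching. The vertex set of this branching consists of $S$ and the heads, and is called the \emph{core}. A \emph{rooted hyperforest} is a set of hyperedges, together with a root set $S$, that can be oriented to an $S$-hyperbranching. In a graph it is a forest with one root in each component. In a mixed graph, a \emph{mixed branching} is a subgraph that becomes a branching when its undirected edges are suitably oriented.

\subsection{Packing}

Throughout, $\M=(\Z_k,r)$ is a matroid of rank $h\ge1$. The functions $f,g:V\to\Z_{\ge0}$ and $\ell,\ell':\Z_k\to\Z_{\ge0}$ and the numbers $\alpha,\beta\in\Z_{\ge0}$ satisfy
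\[
f\le g\le h,\qquad \ell\le\ell',\qquad \alpha\le\beta.
\]
A \emph{packing} consists of $k$ hyperarc-disjoint hyperbranchings, or $k$ hyperedge-disjoint rooted hyperforests, indexed by $\Z_k$. Its root sets are $S_1,\dots,S_k$, and we write $\Gamma(X)=\{i:S_i\cap X\ne\emptyset\}$. The packing is
\begin{itemize}
\item \emph{$(f,g)$-bounded} if $f(v)\le|\Gamma(v)|\le g(v)$ for all $v\in V$,
\item \emph{$(\ell,\ell')$-bordered} if $\ell(i)\le|S_i|\le\ell'(i)$ for all $i\in\Z_k$,
\item \emph{$(\alpha,\beta)$-limited} if $\alpha\le\sum_i|S_i|\le\beta$.
\end{itemize}
A packing of hyperbranchings is \emph{$\M$-based} if, for each $v\in V$, the indices of the cores containing $v$ form a basis of $\M$. A packing of rooted hyperforests is $\M$-based if it has an $\M$-based orientation. For the uniform matroid of rank $h$ these are the \emph{$h$-regular} packings of \cite{HMS}. For the free matroid all members are \emph{spanning}. No vertex is a root more than $h$ times, so $g\le h$ is not a restriction.

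Finally, for $I\subseteq\Z_k$ we put
\[
L(I)=\max\{\ell(I),\,\alpha-\ell'(\overline I)\},\qquad
U(I)=\min\{\ell'(\overline I),\,\beta-\ell(I)\}.
\]
Every $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing satisfies
\begin{equation}\label{LU}
\sum_{i\in I}|S_i|\ge L(I)\qquad\text{and}\qquad\sum_{i\in\overline I}|S_i|\le U(I).
\end{equation}

\section{Preliminary results}\label{secpre}

The first lemma is proved by a standard uncrossing of subpartitions.

\begin{Lemma}\label{uncross}
If $P$ is admissible, then $\hat P$ is supermodular.
\end{Lemma}

\begin{proof}
Let $\cP_1$ and $\cP_2$ attain $\hat P(I_1)$ and $\hat P(I_2)$. Consider the bipartite graph joining each member of $\cP_1$ to the members of $\cP_2$ that it meets. List one of its components as $X_1,\dots,X_t$, so that each $X_s$ with $s\ge2$ meets $W_{s-1}=X_1\cup\dots\cup X_{s-1}$. Let $J_s$ be $I_1$ or $I_2$ according to the side of $X_s$.

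If $t=1$, then $P(X_1,J_1)\le P(X_1,I_1\cap I_2)$. If $t\ge2$, then $J_1\cup J_2=I_1\cup I_2$, and $t-1$ applications of \eqref{adm} and monotonicity give
\[
\sum_{s=1}^tP(X_s,J_s)\le P(W_t,I_1\cup I_2)+\sum_{s=2}^tP(X_s\cap W_{s-1},I_1\cap I_2).
\]
The sets $X_s\cap W_{s-1}$ are disjoint, because no vertex lies in three of the $X_s$. Different components cover disjoint vertex sets. Summing over the components therefore yields $\hat P(I_1)+\hat P(I_2)\le\hat P(I_1\cup I_2)+\hat P(I_1\cap I_2)$.
\end{proof}

The next lemma is a degree-bounded form of the covering theorem of Frank and Jord\'an \cite{FJ}, and is close to the use made of that theorem in \cite{BF1,BF2}. We give a direct proof.

\begin{Lemma}\label{cover}
Let $P$ be admissible, and let $m:V\to\Z_{\ge0}$ and $z:R\to\Z_{\ge0}$ satisfy
\begin{align}
P(X,\emptyset)&\le m(X)&&\text{for all }\emptyset\ne X\subseteq V,\label{covA}\\
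\hat P(I)&\le z(R-I)&&\text{for all }I\subseteq R.\label{covB}
\end{align}
Then there is $\mu:V\times R\to\Z_{\ge0}$ with $\mu(v,R)\le m(v)$ for $v\in V$, $\mu(V,i)\le z(i)$ for $i\in R$, and
\begin{equation}\label{covC}
\mu(X,R-I)\ge P(X,I)\qquad\text{for all }\emptyset\ne X\subseteq V,\ I\subseteq R.
\end{equation}
\end{Lemma}

\begin{proof}
We use induction on $m(V)+z(R)$. If $m=0$, then $P\le0$ and $\mu=0$ works. So let $m(V)>0$. By monotonicity, the elements $i$ with $z(i)=0$ may be deleted from $R$. By induction, we may also assume that no positive value of $m$ or $z$ can be lowered without violating \eqref{covA} or \eqref{covB}.

Call $X$ \emph{tight} if it gives equality in \eqref{covA}, and $I$ \emph{critical} if it gives equality in \eqref{covB}. Every $v$ with $m(v)>0$ lies in a tight set, and the union of two intersecting tight sets is tight. Hence the maximal tight sets $T$ with $m(T)>0$ form a subpartition $\cT$, and
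\[
\hat P(\emptyset)=\sum_{T\in\cT}P(T,\emptyset)=m(V).
\]
In particular $R\ne\emptyset$. By Lemma \ref{uncross}, the critical sets are closed under intersection. Each $i\in R$ is avoided by one of them, so $\emptyset$ is critical and $z(R)=m(V)$. The set $R$ is critical too, since $\hat P\ge0$.

Let $C$ be a minimal non-empty critical set. As $\hat P(C)=z(R-C)<\hat P(\emptyset)$, some $T\in\cT$ has $P(T,C)<P(T,\emptyset)$. Since $P(T,\cdot)$ is supermodular, some $i\in C$ has $P(T,\{i\})<P(T,\emptyset)$. Choose $v\in T$ with $m(v)>0$. Every tight set $X$ containing $v$ lies in $T$, so \eqref{adm} gives
\begin{equation}\label{drop}
P(X,\{i\})-P(X,\emptyset)\le P(T,\{i\})-P(T,\emptyset)<0.
\end{equation}

Let $\varepsilon(X,J)$ be $1$ if $v\in X$ and $i\notin J$, and $0$ otherwise. Define
\[
P'(X,I)=\max\{P(X,J)-\varepsilon(X,J):\ I\subseteq J\subseteq R\}.
\]
Since $-\varepsilon$ satisfies \eqref{adm}, the function $P'$ is admissible. Moreover $P-\varepsilon\le P'\le P$, and $P'(X,I)=P(X,I)$ when $i\in I$. Obtain $m'$ and $z'$ by lowering $m(v)$ and $z(i)$ by one.

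By \eqref{drop}, condition \eqref{covA} holds for $P'$ and $m'$. Thus $\hat P'(\emptyset)\le m'(V)=z(R)-1$. Condition \eqref{covB} for $P'$ and $z'$ needs checking only for critical sets $I$ avoiding $i$. For these, $I\cap C=\emptyset$ by the minimality of $C$, and Lemma \ref{uncross} gives
\begin{align*}
\hat P'(I)&\le\hat P'(\emptyset)+\hat P'(I\cup C)-\hat P'(C)\\
&\le z(R)-1+z(R-I-C)-z(R-C)=z'(R-I).
\end{align*}
By induction there is a function $\mu'$ for $P',m',z'$. Raising $\mu'(v,i)$ by one gives $\mu$.
\end{proof}

We quote two known theorems. The first says when a base polyhedron meets a box.

\begin{thm}[see {\cite[Chapter 14]{book}}]\label{box}
Let $\pi$ be an integer-valued supermodular function on the subsets of $R$ with $\pi(\emptyset)=0$, and let $u\le u'$ be integer vectors on $R$. There is an integer vector $z$ with $u\le z\le u'$, $z(R)=\pi(R)$ and $z(J)\ge\pi(J)$ for all $J\subseteq R$ if and only if
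\[
\pi(J)\le\min\{u'(J),\ \pi(R)-u(R-J)\}\qquad\text{for all }J\subseteq R.
\]
\end{thm}

\begin{thm}[Durand de Gevigney, Nguyen, Szigeti \cite{DNS}]\label{dns}
Let each element of a matroid $(S,r')$ be placed at a vertex of a digraph, and let $S_X$ be the set of elements placed in $X$. The following are equivalent.
\begin{itemize}
\item[(a)] There are arc-disjoint arborescences $T_s$, $s\in S$, with $T_s$ rooted at the place of $s$, such that $\{s:v\in V(T_s)\}$ is a basis for each vertex $v$.
\item[(b)] Each $S_v$ is independent, and $d^-(X)+r'(S_X)\ge r'(S)$ for all non-empty vertex sets $X$.
\end{itemize}
\end{thm}

Fortier et al.\ \cite{FKLST} extended Theorem \ref{dns} to dypergraphs. We derive the form that we need.

\begin{Lemma}\label{fixed}
A dypergraph has an $\M$-based packing of hyperbranchings with given root sets $S_1,\dots,S_k$ if and only if each $\Gamma(v)$ is independent and
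\begin{equation}\label{cut}
d^-(X)+r(\Gamma(X))\ge h\qquad\text{for all }\emptyset\ne X\subseteq V.
\end{equation}
\end{Lemma}

\begin{proof}
Given a packing, the basis at $v$ contains $\Gamma(v)$. If $v\in X$, then at least $h-r(\Gamma(X))$ elements of this basis are outside $\Gamma(X)$, and each corresponding hyperbranching enters $X$.

Conversely, suppose that a hyperarc on the vertex set $Z$ has two tails $u_1,u_2$, neither of which can be removed without violating \eqref{cut}. Then there are sets $X_1,X_2$ giving equality in \eqref{cut} with $Z-X_s=\{u_s\}$. Both contain the head. The hyperarc enters both but not their union, so the submodular inequality for $d^-+r\circ\Gamma$ is strict on $X_1,X_2$. This contradicts \eqref{cut}. Hence the dypergraph can be trimmed to a digraph satisfying \eqref{cut}.

Place a parallel copy of $i$ at each vertex of $S_i$. The resulting matroid has rank $h$, by \eqref{cut} for $V$. Apply Theorem \ref{dns}. The arborescences of the copies of $i$ are vertex-disjoint, so they form an $S_i$-branching.
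\end{proof}

\section{Prior results}\label{secold}

Our starting point is the following theorem.

\begin{thm}[Hoppenot, Martin, Szigeti \cite{HMS}]\label{hms}
Let $\cG=(V,\cE)$ be a hypergraph, and suppose that $1\le\ell\le\ell'\le|V|$ and $\ell(\Z_k)\le\alpha\le\beta\le\ell'(\Z_k)$. Then $\cG$ has an $h$-regular $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing of $k$ rooted hyperforests if and only if $\alpha\le h|V|$ and each partition $\cP$ of $V$ satisfies
\begin{align*}
\beta-\ell(\Z_k)+\sum_{i=1}^k\min\{\ell(i),|\cP|\}+e_\cE(\cP)&\ge h|\cP|,\\
\sum_{i=1}^k\min\{\ell'(i),|\cP|\}+e_\cE(\cP)&\ge h|\cP|.
\end{align*}
\end{thm}

The same paper proves a directed version, with $e_\cA$ and subpartitions in place of $e_\cE$ and partitions. Hoppenot and Szigeti \cite{HS1} later found how many edges must be added to obtain the packing of Theorem \ref{hms}. In \cite{HS2} they characterized matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packings of rooted hypertrees with roots chosen from a given multiset. That result does not involve $\ell$ and $\ell'$, and it is not a special case of ours.

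More is known in the directed case. B\'erczi and Frank \cite{BF1} covered a supermodular function by a simple bipartite graph with bounds on all degrees and on the number of edges. This handles all six constraints when $\M$ is uniform. In \cite{BF2} they proved a matroidal covering theorem for exactly specified degrees. Gao and Yang \cite{GY} treated the completion of given arborescences under cardinality constraints, in a model that includes root capacities.

\section{New results}\label{secnew}

We begin with dypergraphs. For $m:V\to\Z_{\ge0}$ and $0\le j\le h$, let
\[
\Delta_m(j)=\max\big\{(h-j)|\cP|-e_\cA(\cP)+m(Y)-j|Y|\big\},
\]
where $Y\subseteq V$ and $\cP$ is a subpartition of $V-Y$. For $m=0$ one may take $Y=\emptyset$.

\begin{thm}\label{dir}
A dypergraph has an $\M$-based $(f,g)$-bounded $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing of $k$ hyperbranchings if and only if, for all $I\subseteq\Z_k$,
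\begin{align}
\Delta_f(r(I))&\le U(I),\label{dir1}\\
\Delta_g(r(I))&\le g(V)-L(I).\label{dir2}
\end{align}
\end{thm}

Theorem \ref{dir} is proved in Subsection \ref{pfdir}. It serves as a tool, and the two ideas of its proof come from B\'erczi and Frank \cite{BF1,BF2}: raising a supermodular function on singletons, and treating the bounds polyhedrally.

\medskip
The key step is an orientation theorem. Let $\cG=(V,\cE)$ be a hypergraph and $a:V\to\Z_{\ge0}$. Call an orientation \emph{feasible} if $d^-(v)\ge a(v)$ for all $v\in V$ and
\begin{equation}\label{feas}
d^-(X)+g(X)\ge h\qquad\text{for all }\emptyset\ne X\subseteq V.
\end{equation}
For a subpartition $\cP$ of $V$ and $0\le j\le h$, put
\begin{align*}
e^a(\cP)&=|\cE|-\sum_{X\in\cP}i_\cE(X)-a(V-\cup\cP),\\
\psi(j)&=\max_{\cP}\Big\{h|\cP|-e^a(\cP)-\sum_{X\in\cP}\min\{g(X),j\}\Big\}.
\end{align*}

\begin{thm}\label{ori}
A feasible orientation of $\cG$ exists if and only if $\psi(h)\le0$. Every feasible orientation satisfies $\Delta_0(j)\ge\psi(j)$ for $0\le j\le h$. If $\psi(h)\le0$, then one feasible orientation gives equality for all $j$ simultaneously.
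\end{thm}

The first assertion is of a classical type \cite{F78,FKK}; the new point is the last one. The proof is in Subsection \ref{pfori}.

\medskip
We now state the main result. Write $g(V)=qh+\rho$, where $q,\rho$ are integers and $0\le\rho<h$.

\begin{thm}\label{main}
Let $\cG=(V,\cE)$ be a hypergraph, and suppose that
\begin{equation}\label{hyp}
L(I)\le q\,r(I)+\min\{\rho,r(I)\}\qquad\text{for all }I\subseteq\Z_k.
\end{equation}
Then $\cG$ has an $\M$-based $(0,g)$-bounded $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing of $k$ rooted hyperforests if and only if
\begin{equation}\label{cond}
U(I)+\sum_{X\in\cP}\min\{g(X),r(I)\}+e_\cE(\cP)\ge h|\cP|
\end{equation}
for all $I\subseteq\Z_k$ and all partitions $\cP$ of $V$.
\end{thm}

In each of the following cases \eqref{hyp} is itself necessary, so Theorem \ref{main} is a complete characterization.
\begin{itemize}
\item There are only upper bounds, that is, $\ell=0$ and $\alpha=0$. Then $L=0$.
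\item All values of $g$, except at most one, lie in $\{0,h\}$. Then the right-hand side of \eqref{hyp} equals $\sum_v\min\{g(v),r(I)\}$, which is at least $\sum_{i\in I}|S_i|$. This covers the case $g=h$ without capacities, and the case where the roots must lie in a given vertex set.
\item $\M$ is uniform and $\ell,\ell'$ are constant. A packing with $N$ roots in total then gives $L(I)\le N|I|/k\le g(V)r(I)/h$, which implies \eqref{hyp}.
\end{itemize}

For uniform $\M$ and $g=h$, Theorem \ref{main} reduces to Theorem \ref{hms}, both sides of which force $k\ge h$. Indeed, under the assumptions of that theorem we have $L(I)\le\min\{|I||V|,\alpha\}$ and $L(\Z_k)=\alpha$, so \eqref{hyp} says $\alpha\le h|V|$. Also $U\ge0$, so the sum in \eqref{cond} may be replaced by $|I||\cP|$. Minimizing over $I$, for each of the two terms of $U$, gives the two inequalities of Theorem \ref{hms}.

Unlike in digraphs, the upper bounds $g$ and $\ell'$ cannot be tested separately. Consider two spanning forests in a path with three vertices. Let $g$ be $0$ at the middle vertex and $2$ at the ends, and let $\ell'=(1,3)$. Each constraint alone can be met. Together they cannot: \eqref{cond} fails for $I=\{2\}$ and the partition into singletons.

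\begin{coro}
Let $G=(V+s,E)$ be a graph, and let $d(s,X)$ count the edges between $s$ and $X$. There are edge-disjoint spanning trees $T_1,\dots,T_k$ such that $s$ has degree at most $\ell'(i)$ in $T_i$ if and only if
\[
\ell'(\overline I)+\sum_{X\in\cP}\min\{d(s,X),|I|\}+e_{E(G-s)}(\cP)\ge k|\cP|
\]
for all $I\subseteq\Z_k$ and all partitions $\cP$ of $V$.
\end{coro}

This is Theorem \ref{main} for $G-s$ and the free matroid, with $g(v)=\min\{k,d(s,v)\}$, $\ell=0$, $\alpha=0$ and $\beta=\ell'(\Z_k)$. The next corollary extends the undirected augmentation theorem of \cite{HS1}.

\begin{coro}
Assume \eqref{hyp} and $|V|\ge2$. The packing of Theorem \ref{main} exists after adding at most $\gamma$ suitable edges to $\cG$ if and only if, for all $I$, \eqref{cond} holds for $\cP=\{V\}$ and is violated by at most $\gamma$ for every other partition.
\end{coro}

Necessity is clear. For sufficiency, add $\gamma$ copies of the hyperedge $V$, apply Theorem \ref{main}, and replace each copy that is used by the edge to which it is trimmed.

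\medskip
In Subsection \ref{pfmain} we prove Theorem \ref{main} in the following stronger form.

\begin{thm}\label{common}
Assume \eqref{hyp} and let $a:V\to\Z_{\ge0}$. Some orientation of $\cG$ with $d^-(v)\ge a(v)$ for all $v$ has an $\M$-based $(0,g)$-bounded $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing of $k$ hyperbranchings if and only if $\psi(r(I))\le U(I)$ for all $I\subseteq\Z_k$.
\end{thm}

For $a=0$ this is Theorem \ref{main}. At the other extreme, let $a$ be the in-degree vector of an orientation $\cD=(V,\cA)$. By \eqref{indeg}, we have $e^a=e_\cA$, and all permitted orientations have the same set function $d^-$. By Lemma \ref{fixed} they admit the same root sets as $\cD$. So Theorem \ref{common} also contains the directed version of Theorem \ref{hms}.

\medskip
The last two theorems mark the limits of further generalization. They are proved in Subsections \ref{pfhard} and \ref{pfdich}. Graphs may have parallel edges, and $k$ is part of the input, written in unary.

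\begin{thm}\label{hard}
It is NP-complete to decide
\begin{itemize}
\item[(a)] whether a mixed graph has $k$ disjoint spanning mixed branchings with $\ell(1),\dots,\ell(k)$ roots;
\item[(b)] whether a graph has $k$ disjoint spanning rooted forests with $\ell(1),\dots,\ell(k)$ roots in which each vertex $v$ is a root exactly $m(v)$ times, for a given $m$ with $m(V)=\ell(\Z_k)$.
\end{itemize}
\end{thm}

\begin{thm}\label{dich}
Consider packing $k$ spanning rooted forests in a graph, subject only to a fixed subset of the six bounds $f,g,\ell,\ell',\alpha,\beta$. The decision problem is NP-complete if this subset contains one of
\[
\{f,\ell'\},\quad\{g,\ell\},\quad\{g,\ell',\alpha\},\quad\{f,\ell,\beta\},
\]
and it is solvable in polynomial time otherwise.
\end{thm}

\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem \ref{dir}}\label{pfdir}

\begin{proof}
For the \textbf{necessity}, take a packing and put $m(v)=|\Gamma(v)|$ and $z(i)=|S_i|$. By Lemma \ref{fixed},
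\[
|\Gamma(X)-I|\ge h-d^-(X)-r(I)\qquad\text{and}\qquad|\Gamma(v)-I|\ge m(v)-r(I).
\]
Summing over $X\in\cP$ and $v\in Y$ gives $\Delta_m(r(I))\le z(\overline I)$. We have $\Delta_f\le\Delta_m$, $\Delta_g\le\Delta_m+g(V)-m(V)$ and $m(V)=z(\Z_k)$. Thus \eqref{dir1} and \eqref{dir2} follow from \eqref{LU}.

\medskip
For the \textbf{sufficiency}, let $p=h-d^-$. For $m\in\{f,g\}$, obtain $p_m$ from $p$ by replacing each singleton value $p(v)$ by $\max\{p(v),m(v)\}$. Let $R=\Z_k\cup\{*\}$, where $*$ is a new element. For $I\subseteq\Z_k$, define
\[
P(X,I)=p_g(X)-r(I),\qquad P(X,I+*)=p_f(X)-r(I).
\]
Then $\hat P(I)=\Delta_g(r(I))$ and $\hat P(I+*)=\Delta_f(r(I))$.

\begin{cl}
$P$ is admissible.
\end{cl}

\begin{proof}
Monotonicity follows from $f\le g$. As $r$ is submodular, it suffices to check \eqref{adm} without the rank terms. If $|X|,|X'|\ge2$, it follows from the supermodularity of $p$ and from $p\le p_f\le p_g$. If $X=\{v\}$ and $|X'|\ge2$, the terms for $X'=X\cup X'$ cancel, and the inequality follows from monotonicity at $\{v\}$. If $X=X'=\{v\}$, equality holds.
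\end{proof}

By \eqref{dir2} for $I=\emptyset$, we have $\Delta_g(0)\le g(V)$. Taking $\cP=\{X\}$ and $Y=V-X$ shows that $p(X)\le g(X)$. Hence $P(X,\emptyset)\le g(X)$ for all non-empty $X$, and $\hat P(\emptyset)=g(V)$. Also $\hat P(R)=0$, since $p_f\le h$.

Apply Theorem \ref{box} to $\pi(J)=\hat P(R-J)$, which is supermodular by Lemma \ref{uncross}. Use the bounds $\ell,\ell'$ on $\Z_k$ and the bounds $g(V)-\beta$, $g(V)-\alpha$ on $*$. The condition of that theorem is \eqref{dir1} for $J=\overline I$, and \eqref{dir2} for $J=\overline I+*$. We obtain an integer vector $z$ satisfying \eqref{covB}, hence non-negative, with
\[
z(R)=g(V),\qquad \ell\le z\le\ell'\text{ on }\Z_k,\qquad\alpha\le z(\Z_k)\le\beta.
\]

Let $\mu$ be given by Lemma \ref{cover} for $P$, $g$ and $z$. Since $P(\{v\},\emptyset)\ge g(v)$, we have $\mu(v,R)=g(v)$ for all $v$. Hence $\mu(V,i)=z(i)$ for all $i$. Put $S_i=\{v:\mu(v,i)>0\}$ for $i\in\Z_k$.

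Inequality \eqref{covC} for $(\{v\},\Gamma(v))$ reads $\mu(v,*)\ge g(v)-r(\Gamma(v))$. Therefore
\[
|\Gamma(v)|\le\mu(v,\Z_k)\le r(\Gamma(v)).
\]
So $\Gamma(v)$ is independent, $|\Gamma(v)|\le g(v)$, and $\mu\le1$ on $V\times\Z_k$. In particular $|S_i|=z(i)$. Inequality \eqref{covC} for $(X,\Gamma(X)+*)$ reads $r(\Gamma(X))\ge p_f(X)$. This gives \eqref{cut} and $|\Gamma(v)|\ge f(v)$. Lemma \ref{fixed} now provides the packing.
\end{proof}

\subsection{Proof of Theorem \ref{ori}}\label{pfori}

\begin{proof}
For the \textbf{necessity} and the lower bound, consider a feasible orientation and a subpartition $\cP$. By \eqref{indeg} we have $e_\cA(\cP)\le e^a(\cP)$. Using \eqref{feas} for the members with $g(X)\le j$, we get
\[
h|\cP|-e^a(\cP)-\sum_{X\in\cP}\min\{g(X),j\}\le\sum_{X\in\cP,\ g(X)>j}(h-j-d^-(X))\le\Delta_0(j).
\]
Thus $\psi(j)\le\Delta_0(j)$, and in particular $\psi(h)\le\Delta_0(h)=0$.

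\medskip
For the \textbf{sufficiency}, let $\psi(h)\le0$. The partition $\{V\}$ shows that $\psi(h)=0$. We build the in-degree vector in two stages. First choose a minimal integer vector $x\ge a$ such that
\begin{equation}\label{pg}
p(X):=h+i_\cE(X)-x(X)\le g(X)\qquad\text{for all }\emptyset\ne X\subseteq V.
\end{equation}
As $p$ is supermodular, the maximal sets giving equality in \eqref{pg} form a subpartition $\cT$. By minimality, $x=a$ outside $\cup\cT$. Put $c=|\cE|-x(V)$. Every subpartition $\cP$ with $\cup\cP\supseteq\cup\cT$ then satisfies
\begin{equation}\label{sum}
\sum_{X\in\cP}p(X)=h|\cP|-e^a(\cP)+c.
\end{equation}
For $\cP=\cT$ this gives $-c=h|\cT|-e^a(\cT)-g(\cup\cT)\le\psi(h)$, so $c\ge0$.

\begin{cl}\label{key}
For $0\le j\le h$, every subpartition $\cQ$ satisfies
\[
\sum_{X\in\cQ}(p(X)-j)\le\psi(j)+c.
\]
\end{cl}

\begin{proof}
Suppose that $T\in\cT$ meets exactly the members $X_1,\dots,X_t$ of $\cQ$, where $t\ge1$. Let $W=T\cup X_1\cup\dots\cup X_t$. Supermodularity and \eqref{pg} give
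\[
p(T)+\sum_{s=1}^tp(X_s)\le p(W)+\sum_{s=1}^tp(X_s\cap T)\le p(W)+g(T).
\]
As $p(T)=g(T)$ and $j\ge0$, replacing $X_1,\dots,X_t$ by $W$ does not decrease the sum in the claim. Doing this for each $T$ in turn, we may assume that every $T\in\cT$ either lies in a member of $\cQ$ or is disjoint from $\cup\cQ$.

Let $\cT'$ consist of the sets of the second kind, and let $\cP=\cQ\cup\cT'$. By \eqref{sum},
\[
\sum_{X\in\cQ}(p(X)-j)=h|\cP|-e^a(\cP)-\sum_{T\in\cT'}g(T)-j|\cQ|+c\le\psi(j)+c.\qedhere
\]
\end{proof}

The second stage distributes the remaining $c$ units of in-degree so that the term $c$ in Claim \ref{key} disappears for every $j$ at once. Let $R=\Z_h\cup\{*\}$. Put $z(*)=c$, and $z(j)=\psi(j-1)-\psi(j)$ for $j\in\Z_h$. The function $\psi$ is a maximum of convex non-increasing functions, so $z(1)\ge\dots\ge z(h)\ge0$. Hence every $I\subseteq\Z_h$ with $|I|=j$ satisfies
\begin{equation}\label{tail}
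z(\Z_h-I)\ge z(j+1)+\dots+z(h)=\psi(j)\ge 0.
\end{equation}
Define an admissible function by
\[
P(X,I)=p(X)-|I|,\qquad P(X,I+*)=p(X)-|I|-c\qquad(I\subseteq\Z_h).
\]
Claim \ref{key} gives $\hat P(I)\le\psi(|I|)+c$. It also gives $\hat P(I+*)\le\psi(|I|)$, since adding $*$ lowers the sum over any non-empty subpartition by at least $c$. So \eqref{covB} follows from \eqref{tail}, and \eqref{covA} with $m=g$ is \eqref{pg}.

Let $\mu$ be given by Lemma \ref{cover}. Since $\mu(V,*)\le c$, there is an integer vector $y$ with $y(v)\ge x(v)+\mu(v,*)$ for all $v$ and $y(V)=|\cE|$. For $I=\{1,\dots,j\}$, inequality \eqref{covC} implies
\begin{equation}\label{final}
h-j-\big(y(X)-i_\cE(X)\big)\le\mu(X,\{j+1,\dots,h\}).
\end{equation}
For $j=h$ this says that $y(X)\ge i_\cE(X)$ for all $X$. By Hall's theorem, heads can be chosen so that each $v$ is the head of at most $y(v)$ hyperedges. As $y(V)=|\cE|$, the in-degree vector of this orientation is $y$.

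By \eqref{indeg}, $d^-(X)=y(X)-i_\cE(X)$. The orientation is feasible, by $y\ge x\ge a$ and \eqref{pg}. Summing \eqref{final} over a subpartition gives $\Delta_0(j)\le z(j+1)+\dots+z(h)=\psi(j)$ for every $j$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{common}}\label{pfmain}

\begin{proof}
We first prove Theorem \ref{common}. For the \textbf{necessity}, an orientation as in the statement is feasible, by \eqref{cut} and $r(\Gamma(X))\le g(X)$. Theorems \ref{ori} and \ref{dir} then give $\psi(r(I))\le\Delta_0(r(I))\le U(I)$.

For the \textbf{sufficiency}, note that $\psi(h)\le U(\Z_k)\le0$. By Theorem \ref{ori}, some feasible orientation has $\Delta_0=\psi$. It satisfies \eqref{dir1} with $f=0$, so by Theorem \ref{dir} it remains to verify \eqref{dir2}.

Let $\cP$ and $Y$ attain $\Delta_g(j)$, and put $t=|\cP|+|Y|$. We have $h-d^-(X)\le\min\{h,g(X)\}$ for $X\in\cP$, and $g(v)\le h$ for $v\in Y$. Hence
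\[
\Delta_g(j)\le\min\{th,g(V)\}-tj.
\]
If $t\le q$, this is at most $q(h-j)=g(V)-qj-\rho$. If $t>q$, it is at most $g(V)-qj-j$. In both cases $\Delta_g(j)\le g(V)-qj-\min\{\rho,j\}$, and \eqref{hyp} gives \eqref{dir2}.

\medskip
For Theorem \ref{main}, take $a=0$. If a subpartition leaves a non-empty set $Z$ uncovered, then adding $Z$ to it raises the expression defining $\psi(j)$ by $h+i_\cE(Z)-\min\{g(Z),j\}\ge0$. So $\psi(j)$ is attained on a partition, where $e^a=e_\cE$. The condition of Theorem \ref{common} is therefore \eqref{cond}.
\end{proof}

\subsection{Proof of Theorem \ref{hard}}\label{pfhard}

\begin{proof}
Both problems are in NP. We reduce 3SAT \cite{GJ} to both by one construction. Take a formula with $n$ variables and clauses $C_1,\dots,C_{k-1}$, where $k\ge3$ and each clause has three distinct literals. Put $C_k=\emptyset$.

For each of the $2n$ literals $\lambda$, create a \emph{star} $V_\lambda$ with a centre $u_\lambda$ and leaves $w_{\lambda,1},\dots,w_{\lambda,k}$. Put
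\[
b(w_{\lambda,j})=\begin{cases}j&\text{if }\lambda\in C_j,\\ j-1&\text{otherwise.}\end{cases}
\]
Each leaf $w$ receives $b(w)$ parallel arcs from its centre and sends one arc to it. For each variable, join the centres of its two literals by an undirected edge. Let $F$ be this mixed graph and $G=(V,E)$ its underlying graph. Put $m(u_\lambda)=0$, and $m(w)=k-b(w)$ for the leaves. Each vertex $v$ is then the head of exactly $k-m(v)$ arcs of $F$.

For $t\in\Z_k$, call a leaf \emph{$t$-low} if $b(w)<t$. The $t$-low leaves of $V_\lambda$ are $w_{\lambda,1},\dots,w_{\lambda,t-1}$, together with $w_{\lambda,t}$ if $\lambda\notin C_t$. Let $B_t=\sum_w\max\{0,t-b(w)\}$, summed over all leaves. Then $B_0=0$ and $B_t-B_{t-1}=2nt-|C_t|$. Define
\[
\ell(1)=2n-1,\qquad\ell(t)=2nt-3\quad(1<t<k),\qquad\ell(k)=2nk-2.
\]
This sequence is non-decreasing and bounded by $|V|$. It satisfies $\ell(\Z_t)=B_t+2$ for $1\le t<k$, and $\ell(\Z_k)=B_k=m(V)$.

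We use the following criterion of B\'erczi and Frank \cite{BF1}, which is also a special case of Theorem \ref{dir}. A digraph on $V$ has $k$ disjoint spanning branchings with $\ell(1),\dots,\ell(k)$ roots if and only if
\begin{equation}\label{crit}
\sum_{X\in\cP}(t-d^-(X))\le\ell(\Z_t)\qquad\text{for all }t\in\Z_k\text{ and subpartitions }\cP.
\end{equation}

\begin{cl}
If the formula is satisfiable, then $(F,\ell)$ is a positive instance of (a) and $(G,\ell,m)$ is a positive instance of (b).
\end{cl}

\begin{proof}
Fix a satisfying assignment. Orient each undirected edge towards the centre of the true literal, and delete the arc $w_{\lambda,k}u_\lambda$ for each true $\lambda$. The resulting digraph $D$ has in-degree vector $k-m$.

Fix $t\in\Z_k$. Put $y(w)=\max\{0,t-b(w)\}$ on the leaves. Put $y(u_\lambda)=1$ if $\lambda$ is a false literal of $C_t$, and $y(u_\lambda)=0$ otherwise. Then $y(V)\le\ell(\Z_t)$. So \eqref{crit} follows once we show that $d^-(X)+y(X)\ge t$ for all non-empty $X$.

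If $X$ contains no centre, then any $w\in X$ contributes $b(w)+y(w)\ge t$. Otherwise choose $u_\lambda\in X$, with $\lambda$ false if possible. Each $t$-low leaf with an arc to $u_\lambda$ in $D$ contributes at least one, to $y(X)$ or to $d^-(X)$. If $\lambda$ is false, these leaves and $y(u_\lambda)$ contribute at least $t$. If $\lambda$ is true, then $w_{\lambda,1},\dots,w_{\lambda,t-1}$ contribute at least $t-1$, and the arc from the opposite centre enters $X$.

Hence $D$ contains the $k$ branchings, which settles (a). They use $k|V|-m(V)$ arcs, that is, all arcs of $D$. So each $v$ is a root exactly $m(v)$ times, which settles (b).
\end{proof}

\begin{cl}
If either instance is positive, then the formula is satisfiable.
\end{cl}

\begin{proof}
In case (a), let $D$ be an orientation of $F$ containing the branchings. In case (b), let $D$ be the union of the forests, each oriented away from its roots. In both cases $D$ satisfies \eqref{crit}, and each leaf $w$ has in-degree $b(w)$.

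Call a star \emph{closed} if each of its subsets is entered by as many arcs of $D$ as of $F$. Every variable has a closed star. In case (a), take the star at the tail of the oriented edge. In case (b), $D$ has in-degree vector $k-m$, so it omits exactly one edge from each component of $G$. One of the two stars therefore keeps all its edges, and it is closed by \eqref{indeg}.

For each variable, choose a closed star and make its literal false. Suppose that all three literals of some $C_t$, $t<k$, are false. Let $\cP$ consist of all $t$-low leaves as singletons and, for each $\lambda\in C_t$, of the set $V_\lambda$ without its $t$-low leaves. Each of the last three sets has in-degree $t-1$. The left-hand side of \eqref{crit} is thus $B_t+3>\ell(\Z_t)$, a contradiction.
\end{proof}

The construction has polynomial size, so the two claims prove the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{dich}}\label{pfdich}

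\begin{proof}
Take an instance of Theorem \ref{hard}(b), and set $f=g=m$, $\ell'=\ell$ and $\alpha=\beta=m(V)$. Counting the roots shows that each of the four listed sets of bounds forces equality in all six. This proves the hardness.

A subset containing none of the four lies in one of
\[
\{\ell,\ell',\alpha,\beta\},\quad\{g,\ell',\beta\},\quad\{f,\ell,\alpha\},\quad\{f,g,\alpha,\beta\}.
\]
Replace $g$ by $\min\{g,k\}$, give the absent bounds their trivial values, and reject if a lower bound exceeds the corresponding upper bound.

In the first two cases \eqref{hyp} is necessary, so by Theorem \ref{main} it suffices to test \eqref{hyp} and \eqref{cond}. For $a=0$, the number $\psi(j)+|E|$ is the maximum over all partitions $\cP$ of
\[
\sum_{X\in\cP}\big(h+i_E(X)-\min\{g(X),j\}\big).
\]
The summand is supermodular, so this is a Dilworth truncation and can be computed in polynomial time \cite[Chapter 48]{Sch}. Here $r(I)=|I|$. So for each value of $|I|$, both \eqref{hyp} and $\psi(|I|)\le U(I)$ can be tested by sorting $\ell$ and $\ell'$.

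In the third case it suffices to test the packing of $k$ forests without edges.

In the last case, add a vertex $s$ joined to each $v$ by $g(v)$ edges, and mark $f(v)$ of them. We need a union of $k$ disjoint spanning trees that contains the marked edges and has between $\alpha$ and $\beta$ edges at $s$. Consider the sum of $k$ copies of the graphic matroid. If its rank is less than $k|V|$, or the marked edges are dependent, there is no solution. Otherwise, the candidates are its bases containing the marked edges. By basis exchange, their numbers of edges at $s$ form an interval, and the greedy algorithm finds both ends.
\end{proof}

\end{document}
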